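\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\nabla\cdot}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short existence proof for a compressible viscous fluid interacting with a nonlinear thermoelastic plate}
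\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Trifunovi\'c and Wang on weak solutions for a compressible viscous fluid lying under a nonlinear thermoelastic plate. The solution is obtained from one penalized Galerkin system by two limit passages. The continuity equation is never regularized, the pressure is never estimated near the boundary, and no existence theorem for compressible fluids is invoked. The argument applies to every adiabatic constant $\gamma>3/2$, which includes the original range $\gamma>12/7$.
\end{abstract}

\noindent{\footnotesize\textbf{Keywords and phrases:} fluid-structure interaction, compressible Navier--Stokes equations, thermoelastic plate, penalization, weak solution}

\smallskip
\noindent{\footnotesize\textbf{AMS Mathematical Subject classification (2020):} 35Q30, 35D30, 74F05, 74F10, 76N10}

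\tableofcontents

\section{Introduction}

When part of the wall of a fluid container is elastic, the region occupied by the fluid is one of the unknowns. We review only the work on weak solutions of such fluid-structure interaction problems that bears on our proof.

For incompressible fluids, weak solutions were found by Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG} for a damped plate and by Grandmont \cite{G} for an undamped one. Shells were treated by Muha and \v{C}ani\'c \cite{MC} and by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}. For a compressible fluid with pressure $\rho^\gamma$ in a fixed domain, the theory is due to Lions \cite{Li} and, for $\gamma>3/2$, to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. The construction in \cite{FNP} has three levels: a Galerkin method, diffusion of the density, and an artificial pressure.

Breit and Schwarzacher \cite{BS} coupled such a fluid to a linear shell when $\gamma>12/7$. They used four levels and a fixed-point argument for the geometry. Trifunovi\'c and Wang \cite{TW} proved the theorem considered here, also for $\gamma>12/7$, by a four-level operator splitting scheme posed on a reference domain. The simplest earlier construction known to us is that of M\'acha, Muha, Ne\v{c}asov\'a, Roy and Trifunovi\'c \cite{MMNRT}, written for a heat-conducting fluid. It extends the fluid to a fixed domain and penalizes the coupling, in the spirit of \cite{FNS,FKNNS}. The fixed-domain existence theory is applied at each time step of a splitting scheme, and three further limit passages follow. Related schemes were used by Liu, Mitra and Ne\v{c}asov\'a \cite{LMN} for slip conditions and by Kuan and Tawri \cite{KT} for a stochastic problem. In this literature a separate estimate, going back to Kuku\v{c}ka \cite{Ku}, shows that the approximate pressures do not concentrate on the boundary. That estimate is the source of the condition $\gamma>12/7$ in \cite{BS,TW}.

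Our aim is to prove the main theorem of \cite{TW} with two limit passages in total, counting those normally spent on the fixed-domain theory. The proof rests on three observations.

\begin{enumerate}
\item \emph{The pressure is only needed in the interior.} A test function equal to $\psi(t,X)\be$ near the plate is divergence free there, and it is admissible for all nearby plates. We pass to the limit with these test functions and with compactly supported ones. All others are then reached by truncating the \emph{values} of the test function, which requires no regularity of the boundary.
\item \emph{A limit on the rate of compression replaces both density diffusion and artificial pressure.} Under the constraint $\dv\bu\geq-n$, the Galerkin densities converge strongly by Gronwall's lemma, and their limit is bounded. The reaction to the constraint is a pressure of total mass $O(1/n)$, which we never have to identify.
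\item \emph{A volume penalty takes care of the geometry.} Since the density is bounded, one test of the continuity equation shows that little mass leaves the fluid domain. The approximate solutions exist whether or not the plate touches the bottom, so the final solution needs no continuation argument.
\end{enumerate}

Several ingredients are borrowed. Test functions that are vertically constant near the plate are used for incompressible fluids in \cite{CDEG,MC}, and Feireisl \cite{F03} uses test functions that are rigid near a solid body. The truncation is the textbook one from \cite[Theorem 9.17]{Br}. Feireisl, Liao and M\'alek \cite{FLM} showed, for a class of non-Newtonian fluids, that a bound on the divergence gives compactness of the density. We turn their idea into an approximation device, with the help of the time regularization of Landes \cite{La}. A different construction without density diffusion is given in \cite{CMZ}. A volume penalty above the plate, with an estimate of the escaped mass, appears in \cite{KT}. Finally, Section \ref{sec:pressure} is the compactness argument of Lions and Feireisl \cite{Li,F01,FNP}, which we write out in full. Apart from textbook analysis, only Lemmas \ref{lem:DL} and \ref{lem:CM} are quoted without proof.

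Section \ref{sec:prelim} contains the model, the main result and three auxiliary lemmas. The Galerkin system is set up and solved in Section \ref{sec:approx}. The two limit passages occupy Sections \ref{sec:galerkin} and \ref{sec:limit}.

\section{Preliminaries and the main result}\label{sec:prelim}

\subsection{The model description}

Let $\Gamma\subset\R^2$ be a bounded connected Lipschitz domain and write $x=(X,z)\in\R^2\times\R$. The plate has vertical displacement $w(t,X)$ and temperature $\theta(t,X)$. The fluid has density $\rho$ and velocity $\bu$, and occupies
\[
\Omega^w(t):=\{(X,z):X\in\Gamma,\ -1<z<w(t,X)\}.
\]
This set is bounded by the graph $\Gamma^w(t)$ of $w(t)$ and by the rigid wall $\Sigma:=(\Gamma\times\{-1\})\cup(\partial\Gamma\times(-1,0))$. Functions on $\Gamma$ or on $\Omega^w(t)$ are extended by zero. The viscous stress is
\[
\St(\nabla\bu):=\mu\nabla\bu+(\mu+\lambda)(\dv\bu)I,\qquad \mu>0,\quad \lambda+\tfrac23\mu>0 .
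\]

\noindent\textbf{The plate equations} on $\Gamma$:
\begin{align*}
\partial_t^2w+\Delta^2w+\Delta\theta+\cF(w)&=\be\cdot\big(\rho^\gamma I-\St(\nabla\bu)\big)\big|_{z=w}\,(-\nabla w,1)^T,\\
\partial_t\theta-\Delta\theta-\Delta\partial_tw&=0.
\end{align*}
\textbf{The fluid equations} in $\Omega^w(t)$:
\[
\partial_t\rho+\dv(\rho\bu)=0,\qquad
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\dv\St(\nabla\bu).
\]
\textbf{The boundary conditions}: $w=\partial_\nu w=\theta=0$ on $\partial\Gamma$, and
\begin{equation}\label{bc}
\bu=0\ \text{ on }\Sigma,\qquad \bu(t,X,w(t,X))=\partial_tw(t,X)\be\ \text{ for }X\in\Gamma.
\end{equation}
\textbf{The initial data}:
\begin{equation}\label{ic}
(\rho,\rho\bu,w,\partial_tw,\theta)|_{t=0}=(\rho_0,\bm_0,w_0,v_0,\theta_0).
\end{equation}
We assume that
\begin{equation}\label{data}
\begin{gathered}
w_0\in H_0^2(\Gamma),\quad w_0>-1,\quad v_0,\theta_0\in L^2(\Gamma),\quad 0\leq\rho_0\in L^\gamma(\Omega^{w_0}),\\
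\bm_0=0\ \text{ where }\rho_0=0,\qquad |\bm_0|^2/\rho_0\in L^1(\Omega^{w_0}).
\end{gathered}
\end{equation}

\subsection{Weak solutions and the main result}

The hypotheses on the elastic force are those of \cite{TW}.
\begin{enumerate}
\item[(A1)] For some $\epsilon>0$, the map $\cF:H_0^{2-\epsilon}(\Gamma)\to H^{-2}(\Gamma)$ is Lipschitz on bounded sets.
\item[(A2)] $\cF=\Pi'$ for a Fr\'echet differentiable functional $\Pi$ on $H_0^2(\Gamma)$ that is bounded on bounded sets. For some $\kappa\in(0,1/2)$ and $C^*\geq0$, one has $\kappa\|\Delta w\|_{L^2}^2+\Pi(w)+C^*\geq0$ on $H_0^2(\Gamma)$.
\end{enumerate}
We write $\int_\Gamma\cF(w)\psi$ for the duality pairing, $[g]_0^T:=g(T)-g(0)$, and
\[
\Gamma_T:=[0,T]\times\Gamma,\qquad Q_T^w:=\{(t,x):0\leq t\leq T,\ x\in\Omega^w(t)\},\qquad r:=\frac{2\gamma}{\gamma+1}.
\]
A pair $(\bq,\psi)$ is called \emph{admissible} if $\psi\in C_c^\infty(\Gamma_T)$, the field $\bq\in C(\overline{Q_T^w})\cap C^1(Q_T^w)$ has bounded first derivatives, $\bq=0$ on $\Sigma$, and $\bq=\psi\be$ on $\Gamma^w(t)$. We set
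\begin{align*}
\cM(\bq,\psi):={}&\int_{Q_T^w}\big(\rho\bu\cdot\partial_t\bq+\rho\bu\otimes\bu:\nabla\bq+\rho^\gamma\dv\bq-\St(\nabla\bu):\nabla\bq\big)\\
&+\int_{\Gamma_T}\big(\partial_tw\,\partial_t\psi-\Delta w\Delta\psi-\cF(w)\psi+\nabla\theta\cdot\nabla\psi\big).
\end{align*}

\begin{mydef}\label{def}(\textbf{Weak solution})
A quadruple $(\rho,\bu,w,\theta)$ with $\rho\geq0$ and $w>-1$ is a weak solution on $[0,T]$ if the following hold.
\begin{enumerate}
\item The functions belong to the energy spaces
\begin{gather*}
w\in W^{1,\infty}(0,T;L^2(\Gamma))\cap L^\infty(0,T;H_0^2(\Gamma)),\quad \theta\in L^2(0,T;H_0^1(\Gamma)),\\
\bu\in L^2(0,T;H^1(\Omega^w(t))),\quad \sqrt\rho\,\bu\in L^\infty(0,T;L^2(\Omega^w(t))).
\end{gather*}
Moreover, $\rho$, $\rho\bu$, $\partial_tw$, $\theta$ are weakly continuous on $[0,T]$ with values in $L^\gamma$, $L^r$, $L^2$, $L^2$, respectively. Condition \eqref{ic} holds, and \eqref{bc} holds in the sense of traces for a.e.\ $t$.
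\item For all $\psi\in C_c^\infty(\Gamma_T)$,
\begin{equation}\label{heat}
\int_{\Gamma_T}(\theta\partial_t\psi-\nabla\theta\cdot\nabla\psi+\nabla w\cdot\nabla\partial_t\psi)=\Big[\int_\Gamma(\theta\psi+\nabla w\cdot\nabla\psi)\Big]_0^T.
\end{equation}
\item For all $\varphi\in C^\infty([0,T]\times\R^3)$,
\begin{equation}\label{cont}
\int_{Q_T^w}\rho(\partial_t\varphi+\bu\cdot\nabla\varphi)=\Big[\int_{\Omega^w}\rho\varphi\Big]_0^T.
\end{equation}
\item For all admissible pairs,
\begin{equation}\label{mom}
\cM(\bq,\psi)=\Big[\int_{\Omega^w}\rho\bu\cdot\bq+\int_\Gamma\partial_tw\,\psi\Big]_0^T.
\end{equation}
\end{enumerate}
\end{mydef}

The energy and the dissipation are
\begin{align*}
E(t)&:=\int_{\Omega^w(t)}\Big(\frac12\rho|\bu|^2+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\int_\Gamma\big(|\partial_tw|^2+|\Delta w|^2+|\theta|^2\big),\\
\cD(t)&:=\int_0^t\int_{\Omega^w}\St(\nabla\bu):\nabla\bu+\int_0^t\int_\Gamma|\nabla\theta|^2.
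\end{align*}
At a given time, $\rho|\bu|^2$ means $|\rho\bu|^2/\rho$. The energy of the initial data is denoted by $E_0$.

\begin{thm}\label{main}(\textbf{Main result})
Let $\gamma>3/2$, and assume (A1), (A2) and \eqref{data}. There are $T^*\in(0,\infty]$ and a quadruple $(\rho,\bu,w,\theta)$ on $[0,T^*)$ which is a weak solution on $[0,T]$ for every $T<T^*$. For all $t\in[0,T^*)$,
\begin{equation}\label{energy}
E(t)+\Pi(w(t))+\cD(t)\leq E_0+\Pi(w_0),
\end{equation}
and therefore
\begin{equation}\label{energy2}
E(t)+\cD(t)\leq\frac{E_0+\Pi(w_0)+C^*}{1-2\kappa}\leq C(E_0,C^*,\kappa).
\end{equation}
If $T^*<\infty$, then the plate reaches the bottom: $\min_{\overline\Gamma}w(t)\to-1$ as $t\to T^*$.
\end{thm}

\begin{rem}
(1) For $\gamma>12/7$ this gives \cite[Theorem 2.1]{TW}. The test functions used there are smooth and vanish near $\Sigma$, so they are admissible. Our solution is also renormalized, see \eqref{renorm}.

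(2) The velocity space displayed in \cite{TW} contains the condition $\bu\in L^\infty(0,T;L^2)$. It has to be read as $\sqrt\rho\,\bu\in L^\infty(0,T;L^2)$, which is the bound obtained there, because the unweighted condition fails for general data. Indeed, for $\gamma>2$ the theory of \cite{DL} gives $\rho(t)\to\rho_0$ in $L^2_{\rm loc}(\Omega^{w_0})$ as $t\to0$. A bound on $\|\bu(t)\|_{L^2}$ would then force $\bm_0=\rho_0\mathbf U$ with $\mathbf U\in L^2$, which does not follow from \eqref{data}.
\end{rem}

\subsection{Auxiliary results}

H\"older's inequality gives $\|\rho\bu\|_{L^r}\leq\|\rho\|_{L^\gamma}^{1/2}\|\sqrt\rho\,\bu\|_{L^2}$. Since $\gamma>3/2$, we have $6/5<r<\gamma$. We can therefore fix $a\in(4,\infty)$ and $s\in(1,2)$ with
\begin{equation}\label{exp}
\frac1r+\frac16+\frac1a<1,\qquad \frac1s=\frac12+\frac1a .
\end{equation}
Then $W^{1,s}$ embeds compactly into $L^{r'}$ on a ball of $\R^3$ and on a flat three-dimensional torus $\T$.

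Transport equations on $(0,T)\times\T$ are understood weakly, together with their initial values. The test functions are Lipschitz and vanish at $t=T$. The first lemma is the usual consequence of the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}.

\begin{lem}\label{lem:DL}
Let $1<p<\infty$, $\bu\in L^1(0,T;W^{1,p}(\T))$ and $f\in L^1((0,T)\times\T)$. Let $0\leq\sigma\in L^\infty(0,T;L^{p'}(\T))$ solve $\partial_t\sigma+\dv(\sigma\bu)=f$ with initial value $\sigma_0\in L^{p'}(\T)$. If $b\in C^1([0,\infty))$ has a bounded derivative, then
\[
\partial_tb(\sigma)+\dv(b(\sigma)\bu)+\big(\sigma b'(\sigma)-b(\sigma)\big)\dv\bu=b'(\sigma)f,
\]
with initial value $b(\sigma_0)$.
\end{lem}

The second is the commutator estimate of Calder\'on and Coifman--Meyer \cite{Ca,CM}, in the form used in \cite[Chapter 5]{Li}. Let $\mathcal R_{ij}:=\partial_i\partial_j\Delta^{-1}$ on $\R^3$.

\begin{lem}\label{lem:CM}
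If $g\in H^1(\R^3)$ and $\sigma\in L^a(\R^3)$, then
\[
\|g\,\mathcal R_{ij}\sigma-\mathcal R_{ij}(g\sigma)\|_{W^{1,s}(\R^3)}\leq C\|g\|_{H^1(\R^3)}\|\sigma\|_{L^a(\R^3)}.
\]
\end{lem}

The third is a familiar statement of Aubin--Lions type.

\begin{lem}\label{lem:prod}
Let $I$ be a bounded interval and let $B$ be a ball or $\T$. Suppose that $f_n\wto f$ weakly* in $L^\infty(I;L^r(B))$ and $g_n\wto g$ weakly in $L^2(I;W^{1,s}(B))$. If $\int_Bf_n\phi$ is bounded in $BV(I)$ for each $\phi$ in a dense subset of $L^{r'}(B)$, then $f_ng_n\to fg$ in distributions.
\end{lem}

\begin{proof}
By Helly's theorem and a diagonal argument, every subsequence has a further subsequence with $f_n(t)\wto f(t)$ in $L^r(B)$ for a.e.\ $t$. The embedding of $L^r(B)$ into $W^{1,s}(B)'$ is compact. Hence $f_n\to f$ strongly in $L^2(I;W^{1,s}(B)')$ by dominated convergence, and the claim follows.
\end{proof}

\section{Approximate problems}\label{sec:approx}

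\subsection{Formulation of approximate problems}

The scheme has two levels.
\begin{enumerate}
\item \textit{Regularization and penalization} ($n$-level). The fluid fills a torus and the plate has finitely many modes. We add the stress $\frac1n|\nabla\bu|^2\nabla\bu$ and impose $\dv\bu\geq-n$. Condition \eqref{bc} is penalized with a coefficient $K\geq1$, which will be fixed in terms of $n$.
\item \textit{Galerkin approximation} ($N$-level). The velocity is a trigonometric polynomial of degree at most $N$, and the constraint is replaced by the extra pressure
\[
\pi:=N\max\{-n-\dv\bu,\,0\}.
\]
\end{enumerate}

\noindent\textbf{The geometry.} Put $\overline E:=E_0+\Pi(w_0)+C^*+1$. By (A2) there is $M>0$ such that $\|w\|_{L^\infty}\leq M$ whenever $w\in H^2_0(\Gamma)$ and $\frac12\|\Delta w\|_{L^2}^2+\Pi(w)+C^*\leq\overline E$. Take $\ell\geq M+3$ with $\Gamma\subset(2-\ell,\ell-2)^2$, and let $\T$ be the cube $(-\ell,\ell)^3$ with opposite faces identified. The region under the plate and the region outside the fluid are
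\[
U^w(t):=\{x\in(-\ell,\ell)^3:z<w(t,X)\},\qquad O^w(t):=\T\setminus\Omega^w(t).
\]
Fix a function $\eta(z)$, smooth for $z>-1$, with
\[
\eta=1\ \text{ on }(-1,M+1],\qquad \eta=0\ \text{ for }z\leq-1\text{ and for }z\geq M+2.
\]
In $O^w$ the penalty drives $\bu$ towards $\eta\,\partial_tw\,\be$. This field equals the plate velocity just above the plate, and it vanishes behind the rigid wall.

\medskip
\noindent\textbf{The data.} We make the following choices, in this order.
\begin{itemize}
\item Trigonometric polynomials $\bu_{0,n}$ with $\sqrt{\rho_0}\,\bu_{0,n}\to\bm_0/\sqrt{\rho_0}$ in $L^2$. By starting the sequence with $0$ and repeating terms, we arrange that $\dv\bu_{0,n}\geq-n$.
\item Densities $0\leq\rho_{0,n}\in C_c^\infty(\Omega^{w_0})$, $\rho_{0,n}\not\equiv0$, with $(1+\|\bu_{0,n}\|_{L^\infty}^2)\|\rho_{0,n}-\rho_0\|_{L^\gamma}\to0$.
\item Functions $w_{0,n},v_{0,n},\theta_{0,n}\in C_c^\infty(\Gamma)$ tending to $w_0,v_0,\theta_0$ in $H^2,L^2,L^2$, such that $\rho_{0,n}$ is supported in $\Omega^{w_{0,n}}$.
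\item Increasing finite-dimensional spaces $V_n\subset C_c^\infty(\Gamma)$ which contain $w_{0,n},v_{0,n},\theta_{0,n}$ and whose union is dense in $H_0^2(\Gamma)$.
\end{itemize}
Then $\rho_{0,n}\bu_{0,n}\to\bm_0$ in $L^1$, and the energy $E_{0,n}$ of these data tends to $E_0$. We only consider $n$ so large that $E_{0,n}+\Pi(w_{0,n})+C^*<\overline E$.

\medskip
\noindent\textbf{The Galerkin system.} Let $\cP_N$ be the space of $\R^3$-valued trigonometric polynomials on $\T$ of degree at most $N$. Define
\[
\cA_w(\bu;\bq):=\int_{U^w}\St(\nabla\bu):\nabla\bq+\frac1n\int_\T|\nabla\bu|^2\nabla\bu:\nabla\bq+K\int_{O^w}(\bu-\eta\,\partial_tw\,\be)\cdot\bq .
\]
This form is monotone: $\cA_w(\bu;\bu-\bv)\geq\cA_w(\bv;\bu-\bv)$. We look for $\rho>0$, $\bu(t)\in\cP_N$ and $w(t),\theta(t)\in V_n$ such that, for all $\bq\in\cP_N$ and $\psi\in V_n$,
\begin{gather}
\partial_t\rho+\dv(\rho\bu)=0\quad\text{in }\T,\label{G1}\\
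\int_\T\rho(\partial_t\bu+\bu\cdot\nabla\bu)\cdot\bq+\cA_w(\bu;\bq)=\int_\T(\rho^\gamma+\pi)\dv\bq,\label{G2}\\
\int_\Gamma\big(\partial_t^2w\,\psi+\Delta w\Delta\psi+\cF(w)\psi-\nabla\theta\cdot\nabla\psi\big)=K\int_{O^w}(u_3-\eta\,\partial_tw)\eta\psi,\label{G3}\\
\int_\Gamma\big(\partial_t\theta\,\psi+\nabla\theta\cdot\nabla\psi+\nabla\partial_tw\cdot\nabla\psi\big)=0.\label{G4}
\end{gather}
The initial values of $(\rho,\bu,w,\partial_tw,\theta)$ are $(\rho_{0,n}+1/N,\bu_{0,n},w_{0,n},v_{0,n},\theta_{0,n})$.

For approximate solutions, the fluid integral in $E$ is taken over $\T$ and the one in $\cD$ over $U^w$. Constants $C$ do not depend on $n,K,N$. Constants $C_n$ may depend on $n$, but not on $K$ or $N$.

\subsection{Energy estimates and the solution of the Galerkin system}

\begin{lem}\label{lem:gal}
For large $N$, the system \eqref{G1}--\eqref{G4} has a classical solution on $[0,n]$. It satisfies
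\begin{equation}\label{Gen}
\begin{split}
E(t)+\Pi(w(t))+\cD(t)&+\int_0^t\!\int_\T\Big(\frac{|\nabla\bu|^4}n+n\pi\Big)+K\int_0^t\!\int_{O^w}|\bu-\eta\,\partial_tw\,\be|^2\\
&\leq E(0)+\Pi(w_{0,n})\leq\overline E-C^*.
\end{split}
\end{equation}
Moreover, $|w|\leq M$ and $\|\bu\|_Y\leq C_n$, where $Y:=L^4(0,n;W^{1,4}(\T))$.
\end{lem}

\begin{proof}
Given $\bu\in C([0,\tau];\cP_N)$, we solve \eqref{G1} by characteristics. The solution obeys
\begin{equation}\label{log}
\|\log\rho(t)\|_{L^\infty}\leq\|\log\rho(0)\|_{L^\infty}+\int_0^t\|\dv\bu\|_{L^\infty},
\end{equation}
and the map $\bu\mapsto\rho\in C([0,\tau]\times\T)$ is Lipschitz on bounded sets. In particular, the mass matrix in \eqref{G2} is invertible. Integrals of bounded functions over $U^w$ and $O^w$ are Lipschitz in $w\in V_n$, and $\cF$ is locally Lipschitz by (A1). So Picard iteration for $(\bu,w,\partial_tw,\theta)$ gives a local solution.

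Test \eqref{G2}, \eqref{G3}, \eqref{G4} by $\bu$, $\partial_tw$, $\theta$ and add the results. We have $-\pi\dv\bu\geq n\pi$, and \eqref{G1} gives
\begin{equation}\label{transport}
\int_\T\rho(\partial_t\mathbf g+\bu\cdot\nabla\mathbf g)\cdot\mathbf g=\frac{d}{dt}\int_\T\frac{\rho|\mathbf g|^2}2,\qquad
-\int_\T\rho^\gamma\dv\bu=\frac{d}{dt}\int_\T\frac{\rho^\gamma}{\gamma-1}
\end{equation}
for every field $\mathbf g$. Since $E(0)\to E_{0,n}$ as $N\to\infty$, this proves \eqref{Gen}.

By (A2), $E+\Pi(w)+C^*\geq(1-2\kappa)E$. So every term in \eqref{Gen} is bounded, and $|w|\leq M$. As $\cP_N$ has finite dimension, the bound on $\nabla\bu$ and \eqref{log} keep $\rho$ away from $0$ and $\infty$. The kinetic energy then bounds $\bu$, and the solution extends to $[0,n]$.

Finally, the mass $\int_\T\rho\geq\int_\T\rho_{0,n}>0$ is conserved. Morrey's inequality gives $\|\bu\|_{L^\infty}\leq C\|\nabla\bu\|_{L^4}+\int_\T\rho|\bu|/\int_\T\rho$, and the bound in $Y$ follows.
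\end{proof}

\section{The Galerkin limit}\label{sec:galerkin}

In this section $n$ is fixed. We let $N\to\infty$ and then choose $K$, with the following outcome.

\begin{thm}\label{thm:n}
For each large $n$ there are $0\leq\rho\in L^\infty((0,n)\times\T)$, $\bu\in Y$ and $w,\theta\in C^1([0,n];V_n)$ with the following properties.
\begin{enumerate}
\item[(i)] Equations \eqref{G1} (weakly) and \eqref{G4} hold, and $(\rho,w,\theta)|_{t=0}=(\rho_{0,n},w_{0,n},\theta_{0,n})$. For a.e.\ $t$,
\begin{equation}\label{nen}
E(t)+\Pi(w(t))+\cD(t)\leq E_{0,n}+\Pi(w_{0,n}).
\end{equation}
\item[(ii)] If $T\leq n$ and $w>-1$ on $\Gamma_T$, then
\begin{equation}\label{leak}
\begin{split}
\int_0^T\!\int_{O^w}\Big(\rho\big(1+\rho^{\gamma-1}+|\bu|^2+|\nabla\bu|\big)&+|\bu-\eta\,\partial_tw\,\be|^2\Big)\\
&+\int_{\Gamma_T}|\bu(t,X,w)-\partial_tw\,\be|^2\leq\frac1n .
\end{split}
\end{equation}
\item[(iii)] For such $T$, let $\bq\in C^1([0,T]\times\T)$ and $\psi\in C^1([0,T];V_n)$ vanish at $t=T$, and let $\bq=\eta\psi\be$ on $O^w(t)$. Then
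\begin{equation}\label{nmom}
\begin{split}
\Big|\cM(\bq,\psi)&+\int_\T\rho_{0,n}\bu_{0,n}\cdot\bq(0)+\int_\Gamma v_{0,n}\psi(0)\Big|\\
&\leq Cn^{-1/4}\big(\|\nabla\bq\|_{L^4}+\|\dv\bq\|_{L^\infty}+\|\psi\|_{C^1}\big),
\end{split}
\end{equation}
where the norms are taken in space and time.
\end{enumerate}
\end{thm}

\subsection{Passing to the limit}

Fix $K$, and give the solutions of Lemma \ref{lem:gal} the index $N$. By \eqref{G3} and \eqref{G4}, $w_N$ is bounded in $H^2(0,n;V_n)$ and $\theta_N$ in $C^1([0,n];V_n)$. Along a subsequence,
\begin{gather*}
w_N\to w\ \text{ in }C^1([0,n];V_n),\qquad \theta_N\to\theta\ \text{ in }C([0,n];V_n),\\
\bu_N\wto\bu\ \text{ in }Y,\qquad \rho_N\wto\rho\ \text{ weakly* in }L^\infty(0,n;L^\gamma).
\end{gather*}
The indicator functions of $U^{w_N}$ and $O^{w_N}$ converge a.e.\ to those of $U^w$ and $O^w$. By \eqref{G1}, \eqref{G2} and \eqref{Gen}, each Fourier coefficient of $\rho_N$ and of $\rho_N\bu_N$ is bounded in $BV(0,n)$. Two applications of Lemma \ref{lem:prod} give
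\begin{equation}\label{Nprod}
\rho_N\bu_N\wto\rho\bu,\qquad \rho_N\bu_N\otimes\bu_N\wto\rho\bu\otimes\bu\qquad\text{in }L^4(0,n;L^r).
\end{equation}
Thus \eqref{G1} and \eqref{G4} hold in the limit. To get \eqref{nen}, integrate \eqref{Gen} against a nonnegative function of $t$ and use weak lower semicontinuity. This proves (i). Since $\|\pi_N\|_{L^1}\leq C$, we also obtain
\begin{equation}\label{nbounds}
\dv\bu\geq-n,\qquad \|\bu\|_Y\leq C_n,\qquad \int_0^n\!\int_{O^w}|\bu-\eta\,\partial_tw\,\be|^2\leq\frac CK .
\end{equation}

Lemma \ref{lem:DL} applies with $p=4$ to $\sigma=e^{-nt}\rho$ and $f=-n\sigma$. Take $b$ convex, zero on $[0,\max\rho_{0,n}]$ and positive beyond. Then $\sigma b'(\sigma)-b(\sigma)\geq0$, so
\[
\frac d{dt}\int_\T b(\sigma)\leq n\int_\T\big(\sigma b'(\sigma)-b(\sigma)\big)-n\int_\T\sigma b'(\sigma)\leq0 .
\]
Hence $b(\sigma)=0$, that is,
\begin{equation}\label{rhobound}
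\rho\leq e^{nt}\max\rho_{0,n}\leq C_n .
\end{equation}
We may now use the same lemma with $\sigma=\rho$ and $b(\rho)=\rho^\gamma$. For a.e.\ $\tau$,
\begin{equation}\label{internal}
\frac1{\gamma-1}\int_\T\big(\rho^\gamma(\tau)-\rho_{0,n}^\gamma\big)=-\int_0^\tau\!\int_\T\rho^\gamma\dv\bu .
\end{equation}

\subsection{The strong convergence of density}

\begin{lem}\label{lem:strongN}
$\rho_N\to\rho$ strongly in $L^\gamma((0,n)\times\T)$.
\end{lem}

\begin{proof}
Consider the bounded function $\delta(t):=\limsup_{N}\int_\T(\rho_N^\gamma-\rho^\gamma)(t)$. By Fatou's lemma and the uniform convexity of $L^\gamma$, it suffices to show that $\delta\leq0$ a.e.

Let $\bv\in W^{1,4}(0,n;\cP_j)$ for some $j$, with $\bv(0)=\bu_{0,n}$ and $\dv\bv\geq-n$. For $N\geq j$, test \eqref{G2} by $\bu_N-\bv$. Wherever $\pi_N>0$ we have $\dv\bu_N<-n\leq\dv\bv$, so $\pi_N\dv(\bu_N-\bv)\leq0$. Use the monotonicity of $\cA_{w_N}$, and \eqref{transport} with $\mathbf g=\bu_N-\bv$, which vanishes at $t=0$. This gives
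\begin{align*}
\Big[\int_\T\frac{\rho_N^\gamma}{\gamma-1}\Big]_0^\tau+\int_0^\tau\!\int_\T\rho_N^\gamma\dv\bv
\leq&-\int_0^\tau\!\int_\T\rho_N(\partial_t\bv+\bu_N\cdot\nabla\bv)\cdot(\bu_N-\bv)\\
&-\int_0^\tau\cA_{w_N}(\bv;\bu_N-\bv).
\end{align*}
The right-hand side converges by \eqref{Nprod}. On the left, write $\dv\bv=(\dv\bv+n)-n$. Convexity for the first part and Fatou's lemma for the second give
\[
\liminf_N\int_0^\tau\!\int_\T\rho_N^\gamma\dv\bv\geq\int_0^\tau\!\int_\T\rho^\gamma\dv\bv-n\int_0^\tau\delta .
\]
For every $\tau$ at which \eqref{internal} holds, we conclude that
\begin{equation}\label{defect}
\begin{split}
\frac{\delta(\tau)}{\gamma-1}-n\int_0^\tau\delta\leq{}&\int_0^\tau\!\int_\T\Big(\rho^\gamma\dv(\bu-\bv)-\rho(\partial_t\bv+\bu\cdot\nabla\bv)\cdot(\bu-\bv)\Big)\\
&-\int_0^\tau\cA_w(\bv;\bu-\bv).
\end{split}
\end{equation}

We insert the regularization of \cite{La},
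\[
\bv_h(t):=e^{-t/h}\bu_{0,n}+\frac1h\int_0^te^{(t'-t)/h}\bu(t')\,dt',\qquad h>0 .
\]
To justify this, first replace $\bu$ in the formula by its Fej\'er means in $x$. The resulting fields are averages of fields with divergence at least $-n$, so they are allowed in \eqref{defect}. They converge to $\bv_h$ in $Y$, together with their time derivatives. Since $\rho$ is bounded, \eqref{defect} holds for $\bv_h$.

Now $\partial_t\bv_h=(\bu-\bv_h)/h$, so the term containing $\partial_t\bv_h$ is nonpositive. The other terms on the right tend to zero with $h$, because $\bv_h\to\bu$ in $Y$. Thus $\delta(\tau)\leq n(\gamma-1)\int_0^\tau\delta$, and Gronwall's lemma gives $\delta\leq0$.
\end{proof}

\subsection{The choice of the penalty coefficient}

\begin{proof}[Proof of Theorem \ref{thm:n}(ii)]
Let $w>-1$ on $\Gamma_T$ and define
\[
d(t,X,z):=\min\big\{1,\ \max\{z-w(t,X),\,-1-z,\,\dist(X,\Gamma)\}\big\}.
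\]
This function equals $1$ near the faces of the cube and vanishes exactly on $\overline{\Omega^w(t)}$. Since $V_n$ has finite dimension, its Lipschitz constant is at most $C_n$. It depends on $t$ only where $X\in\Gamma$ and $w<z<w+1$, and there $d=z-w$ and $\eta=1$. Hence $\partial_td+\eta\,\partial_tw\,\partial_zd=0$ a.e.

Test the continuity equation by $d$. Since $\rho_{0,n}d(0)=0$, the bounds \eqref{nbounds} and \eqref{rhobound} give, for a.e.\ $t\leq T$,
\[
\int_\T(\rho d)(t)=\int_0^t\!\int_{O^w}\rho\,(\bu-\eta\,\partial_tw\,\be)\cdot\nabla d\leq C_nK^{-1/2}.
\]
The set $O^w(t)\cap\{d<h\}$ has measure at most $Ch$. With $h=K^{-1/4}$ we get
\[
\int_{O^w(t)}\rho\leq C_n\big(h+h^{-1}K^{-1/2}\big)\leq C_nK^{-1/4}.
\]
By \eqref{rhobound}, the same bound holds for $\rho^2$. The function $1+\rho^{\gamma-1}+|\bu|^2+|\nabla\bu|$ has $L^2$ norm at most $C_n$. So the terms of \eqref{leak} that contain $\rho$ are bounded by $C_nK^{-1/8}$.

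For $\mathbf g=\bu-\partial_tw\,\be$, the one-dimensional trace inequality reads
\[
|\mathbf g(t,X,w)|^2\leq\int_w^{w+1}\big(|\mathbf g|^2+2|\mathbf g||\partial_z\bu|\big)\,dz .
\]
By \eqref{nbounds}, the remaining terms of \eqref{leak} are therefore bounded by $C_nK^{-1/2}$. The constants depend neither on $K$ nor on $T\leq n$. We fix $K=K(n)$ so large that \eqref{leak} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n}(iii)]
Let $\bq\in C^1([0,T];\cP_j)$ and $\psi\in C^1([0,T];V_n)$ vanish at $t=T$. Add \eqref{G2} and \eqref{G3} and integrate by parts in time, using \eqref{G1}. By \eqref{Gen}, the two artificial stresses contribute at most
\[
\int_0^T\!\int_\T\Big(\frac1n|\nabla\bu_N|^3|\nabla\bq|+\pi_N|\dv\bq|\Big)\leq Cn^{-1/4}\|\nabla\bq\|_{L^4}+Cn^{-1}\|\dv\bq\|_{L^\infty}.
\]
All other terms converge by \eqref{Nprod} and Lemma \ref{lem:strongN}. So the same quantity bounds the absolute value of
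\begin{align*}
&\cM(\bq,\psi)+\int_\T\rho_{0,n}\bu_{0,n}\cdot\bq(0)+\int_\Gamma v_{0,n}\psi(0)\\
&\quad+\int_0^T\!\int_{O^w}\big(\rho\bu\cdot\partial_t\bq+\rho\bu\otimes\bu:\nabla\bq+\rho^\gamma\dv\bq\big)\\
&\quad-\int_0^T\!\int_{O^w\cap U^w}\St(\nabla\bu):\nabla\bq-K\int_0^T\!\int_{O^w}(\bu-\eta\,\partial_tw\,\be)\cdot(\bq-\eta\psi\be).
\end{align*}
By Fej\'er approximation, this bound extends to all $\bq\in C^1([0,T]\times\T)$ vanishing at $t=T$. Now let $\bq=\eta\psi\be$ on $O^w$. Then $\bq=0$ on $O^w\cap U^w$, and the third line vanishes. The second line is at most $C\|\psi\|_{C^1}/n$ by \eqref{leak}. This proves \eqref{nmom}.
\end{proof}

\section{The vanishing regularization limit}\label{sec:limit}

Denote the functions of Theorem \ref{thm:n} by $(\rho_n,\bu_n,w_n,\theta_n)$. We prove Theorem \ref{main} by letting $n\to\infty$. Subsequences are not relabelled.

\subsection{Convergence of the plate and the lifespan of the solution}

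By \eqref{nen} and (A2), there are $w$ and $\theta$, defined for all $t\geq0$, such that for every finite $T$
\begin{align*}
w_n\wto w\ &\text{ weakly* in }W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;H_0^2),\\
\theta_n\wto\theta\ &\text{ weakly* in }L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1).
\end{align*}
By the Arzel\`a--Ascoli theorem, $w_n\to w$ in $C([0,T];H^\alpha(\Gamma))$ for every $\alpha<2$. In particular the convergence is uniform, and $\cF(w_n)\to\cF(w)$ in $C([0,T];H^{-2})$ by (A1). For each $t$ we have $w_n(t)\wto w(t)$ in $H_0^2$, so (A1) also gives
\begin{equation}\label{Pi}
\Pi(w_n)-\Pi(w)=\int_0^1\big\langle\cF(w+y(w_n-w)),w_n-w\big\rangle\,dy\to0 .
\end{equation}
Equation \eqref{G4} is linear and $\bigcup V_n$ is dense. Hence \eqref{heat} holds for test functions vanishing at $t=T$, with initial values $\theta_0$ and $w_0$.

Let $T^*$ be the first time at which $\min_{\overline\Gamma}w=-1$, and let $T^*=\infty$ if there is no such time. Since $w$ is continuous and $w(0)=w_0$, we have $T^*>0$. From now on we fix $T<T^*$. A diagonal argument along $T\uparrow T^*$ makes all limits independent of $T$.

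Choose $c\in(0,1)$ such that $w,w_n>-1+c$ on $\overline{\Gamma_T}$ for large $n$. Then \eqref{leak} and \eqref{nmom} are available. Fix a smooth function $\zeta(z)$ with
\[
\zeta=0\ \text{ for }z\leq-1+c/2,\qquad \zeta=\eta\ \text{ for }z\geq-1+c .
\]

\subsection{Convergence of the velocity and of the convective terms}

The gradient of $\bu_n$ is bounded in $L^2(0,T;L^2(U^{w_n}))$ by \eqref{nen}. On the set $U^{w_n}\setminus\Omega^{w_n}$, which does not depend on $n$ or $t$, we have $\bu_n\to0$ in $L^2$ by \eqref{leak}. This set contains the layer $-2<z<-1$, so Poincar\'e's inequality on vertical segments bounds $\bu_n$ in $L^2(0,T;H^1(U^{w_n}))$. As $w_n\to w$ uniformly, there is $\bu\in L^2(0,T;H^1(U^w))$, vanishing outside $\Omega^w$, with
\begin{equation}\label{uconv}
1_{\Omega^{w_n}}\bu_n\wto1_{\Omega^w}\bu,\qquad 1_{\Omega^{w_n}}\nabla\bu_n\wto1_{\Omega^w}\nabla\bu\qquad\text{in }L^2((0,T)\times\T).
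\end{equation}
Since $\Sigma\subset U^w$, the trace of $\bu$ on $\Sigma$ is zero. The trace on the plate is given by $\bu(t,X,w)=\int_{-1}^w\partial_z(\zeta\bu)\,dz$, and likewise for $\bu_n$. By \eqref{uconv} these traces converge weakly in $L^2(\Gamma_T)$. Thus \eqref{leak} yields \eqref{bc}.

We also need an extension across the plate. Fix $\chi\in C_c^\infty((-\ell,\ell)^2\times(-2,M+1))$ equal to $1$ on $\overline\Gamma\times[-1,M]$, and put
\[
\widetilde\bu(t,X,z):=\chi(X,z)\,\bu\big(t,X,\min\{z,2w(t,X)-z\}\big).
\]
Then $\widetilde\bu=\bu$ in $\Omega^w$. The reflection $z\mapsto2w-z$ preserves volume, so the chain rule and H\"older's inequality give
\begin{equation}\label{ext}
\|\widetilde\bu\|_{W^{1,s}(\T)}\leq C\big(1+\|\nabla w\|_{L^a}\big)\|\bu\|_{H^1(U^w)}\leq C\|\bu\|_{H^1(U^w)}.
\end{equation}
This is first checked for functions smooth up to the boundary, which are dense because $U^w(t)$ has a continuous boundary. The same estimate holds for $\bu_n$ and $w_n$. By Sobolev's inequality and \eqref{exp}, it follows that $1_{\Omega^{w_n}}\rho_n\bu_n\otimes\bu_n$ is bounded in $L^p((0,T)\times\T)$ for some $p>1$.

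Let $T_1$ be a smooth concave function with $T_1(y)=y$ for $y\leq1$ and $T_1(y)=2$ for $y\geq3$. Put $T_k(y):=kT_1(y/k)$ for $k\in\mathbb N$, and
\[
\xi_n:=1_{\Omega^{w_n}}\dv\bu_n\wto\xi:=1_{\Omega^w}\dv\bu\quad\text{in }L^2.
\]
Let $\rho$ be the weak* limit of $\rho_n$ in $L^\infty(0,T;L^\gamma(\T))$. Let $\overline{T_k}$ and $f^k$ be the weak limits in $L^2$ of $T_k(\rho_n)$ and $(T_k(\rho_n)-\rho_nT_k'(\rho_n))\xi_n$. In view of \eqref{leak}, all three vanish outside $Q_T^w$.

By an \emph{interior cylinder} we mean a set $Q=I\times B$ with $\overline Q\subset Q_T^w$, where $I$ is an open interval and $B$ is a ball.

\begin{lem}\label{lem:conv}
Weakly in $L^1((0,T)\times\T)$,
\[
\rho_n\bu_n\wto\rho\bu,\qquad T_k(\rho_n)\bu_n\wto\overline{T_k}\,\bu,\qquad \rho_n\bu_n\otimes\bu_n\wto\rho\bu\otimes\bu .
\]
Moreover, with initial values $\rho_0$ and $T_k(\rho_0)$,
\begin{equation}\label{limcont}
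\partial_t\rho+\dv(\rho\bu)=0,\qquad \partial_t\overline{T_k}+\dv(\overline{T_k}\,\bu)=f^k\qquad\text{in }(0,T)\times\T .
\end{equation}
\end{lem}

\begin{proof}
On $O^{w_n}$ the three products tend to zero in $L^1$ by \eqref{leak}. On $\Omega^{w_n}$ they are bounded in some $L^p$ with $p>1$. So it is enough to identify their limits on interior cylinders, which we do by Lemma \ref{lem:prod}. The $BV$ bounds for $\rho_n$ and $T_k(\rho_n)$ come from \eqref{G1} and Lemma \ref{lem:DL}. The one for $\rho_n\bu_n$ comes from \eqref{nmom}, with $\psi=0$ and $\bq$ a product of a function of $t$ and a field in $C_c^\infty(B)$.

We can now pass to the limit in the equations for $\rho_n$ and $T_k(\rho_n)$. Since $0\leq T_k(y)-yT_k'(y)\leq y$, replacing $\dv\bu_n$ by $\xi_n$ costs $O(1/n)$ by \eqref{leak}.
\end{proof}

\subsection{Convergence of the pressure inside the fluid domain}\label{sec:pressure}

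Let $Q=I\times B$ be an interior cylinder and write $D_\bu:=\partial_t+\bu\cdot\nabla$. Consider the following condition on $(\bu,\bm,G,\varepsilon)$: for all $\bq\in C_c^\infty(Q)$,
\begin{equation}\label{local}
\Big|\int_Q\big(\bm\cdot D_\bu\bq+G\,\dv\bq-\mu\curl\bu\cdot\curl\bq\big)\Big|\leq\varepsilon\big(\|\nabla\bq\|_{L^4}+\|\dv\bq\|_{L^\infty}\big).
\end{equation}
Recall that $\int\nabla\bu:\nabla\bq=\int(\dv\bu)(\dv\bq)+\curl\bu\cdot\curl\bq$ for such $\bq$. So by \eqref{nmom}, condition \eqref{local} holds for $(\bu_n,\rho_n\bu_n,G_n,Cn^{-1/4})$ when $n$ is large, where
\[
G_n:=\rho_n^\gamma-(2\mu+\lambda)\xi_n
\]
is the effective viscous flux. One computation serves for both the equi-integrability and the identification of the pressure. In it, $L^p_tZ$ stands for $L^p(I;Z(B))$.

\begin{lem}\label{lem:test}
Let $\bu\in L^2_tH^1$, $\bm\in L^\infty_tL^r$, $G\in L^1(Q)$ and $\varepsilon\geq0$ satisfy \eqref{local}. Let $\sigma\in L^\infty(Q)$ and $f\in L^2(Q)$ satisfy $\partial_t\sigma+\dv(\sigma\bu)=f$ in $Q$. For $\phi\in C_c^\infty(Q)$ put $\Phi:=\nabla\Delta^{-1}(\phi\sigma)$. Then
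\begin{gather}
\|\Phi\|_{L^\infty_tW^{1,a}}+\|D_\bu(\phi\Phi)\|_{L^2_tW^{1,s}}\leq C\big(\|\sigma\|_{L^\infty_tL^a}+\|f\|_{L^2_tL^s}\big),\label{t1}\\
\|\partial_t\Phi\|_{L^2_tL^6}\leq C\big(\|\sigma\|_{L^\infty}+\|f\|_{L^2}\big),\label{t2}\\
\Big|\int_Q\big(\phi^2G\sigma+G\nabla\phi\cdot\Phi-\mu\curl\bu\cdot(\nabla\phi\times\Phi)+\bm\cdot D_\bu(\phi\Phi)\big)\Big|\leq C\varepsilon\|\sigma\|_{L^\infty}.\label{t3}
\end{gather}
Here $C$ depends only on $Q$, $\phi$, $a$ and an upper bound for $\|\bu\|_{L^2_tH^1}$.
\end{lem}

\begin{proof}
Extend $\bu$ boundedly from $B$ to $L^2(I;H^1(\R^3))$. With $g:=\phi f+\sigma D_\bu\phi$ we have $\partial_t(\phi\sigma)+\dv(\phi\sigma\bu)=g$ in $I\times\R^3$. Summing over $j$, we find
\begin{align*}
\partial_t\Phi_i&=\partial_i\Delta^{-1}g-\mathcal R_{ij}(u_j\phi\sigma),\\
D_\bu\Phi_i&=\partial_i\Delta^{-1}g+u_j\mathcal R_{ij}(\phi\sigma)-\mathcal R_{ij}(u_j\phi\sigma).
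\end{align*}
The Calder\'on--Zygmund and Sobolev inequalities give \eqref{t2} and the bound on $\Phi$ in \eqref{t1}. By H\"older's inequality, the right-hand side of \eqref{t1} bounds $g$ in $L^2_tL^s$ and $(D_\bu\phi)\Phi$ in $L^2_tW^{1,s}$. Lemma \ref{lem:CM} bounds the commutator, and \eqref{t1} follows.

The field $\bq=\phi\Phi$ satisfies $\dv\bq=\phi^2\sigma+\nabla\phi\cdot\Phi$ and $\curl\bq=\nabla\phi\times\Phi$. Insert its space-time mollifications into \eqref{local}. Their gradients converge in $L^a(Q)$, their time derivatives in $L^2_tL^6$, and their divergences boundedly a.e. By \eqref{exp} every term converges, and we obtain \eqref{t3}.
\end{proof}

\subsubsection{The weak convergence of the pressure}

Fix a smooth function $\beta:[0,\infty)\to[0,1]$ with $\beta=0$ on $[0,1/2]$ and $\beta=1$ on $[1,\infty)$. Apply Lemma \ref{lem:test} to the $n$-th solution with $\sigma=\beta(\rho_n/k)$. By Lemma \ref{lem:DL}, $|f|\leq C|\xi_n|$. Both $\sigma$ and $f$ vanish outside $\{\rho_n\geq k/2\}$, whose time slices have measure at most $C/k$. So the right-hand side of \eqref{t1} is at most $Ck^{-1/a}$. As $G_n$ is bounded in $L^1$ and $\xi_n$ in $L^2$, inequality \eqref{t3} gives
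\[
\int_{Q\cap\{\rho_n\geq k\}}\phi^2\rho_n^\gamma\leq C\big(k^{-1/a}+n^{-1/4}\big).
\]
Each $\rho_n^\gamma$ is a bounded function, and the sequence is bounded in $L^\infty(0,T;L^1)$. Hence it is equi-integrable on every compact subset of $Q_T^w$, including those that meet $t=0$ or $t=T$. Let $\overline p$ be its weak $L^1$ limit on such sets. By Lemma \ref{lem:conv}, condition \eqref{local} holds for $(\bu,\rho\bu,G,0)$, where $G:=\overline p-(2\mu+\lambda)\xi$.

\subsubsection{The convergence of the effective viscous flux}

Fix $k$. Apply Lemma \ref{lem:test} to the $n$-th solution with $\sigma=T_k(\rho_n)$. Apply it also to the limit with $\sigma=\overline{T_k}$, as \eqref{limcont} permits. Call the resulting fields $\Phi_n$ and $\Phi$.

Since $a>3$, the bounds \eqref{t1}, \eqref{t2} and the Arzel\`a--Ascoli theorem give $\Phi_n\to\Phi$ uniformly on $Q$. Hence the second and third terms in \eqref{t3} converge. The identity $\bu\cdot\nabla\bq=\dv(\bq\otimes\bu)-\bq\,\dv\bu$ shows that $D_{\bu_n}(\phi\Phi_n)\to D_\bu(\phi\Phi)$ in distributions, and so weakly in $L^2_tW^{1,s}$ by \eqref{t1}. The fourth term therefore converges by Lemma \ref{lem:prod}. It follows that
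\[
\int_Q\phi^2G_nT_k(\rho_n)\to\int_Q\phi^2G\,\overline{T_k}.
\]
Let $\overline{pT_k}$ and $\overline{\xi T_k}$ be the weak limits of $\rho_n^\gamma T_k(\rho_n)$ and $\xi_nT_k(\rho_n)$. Since $Q$ and $\phi$ are arbitrary,
\begin{equation}\label{flux}
\overline{pT_k}-\overline p\,\overline{T_k}=(2\mu+\lambda)\Lambda_k\quad\text{a.e. in }Q_T^w,\qquad\text{where }\Lambda_k:=\overline{\xi T_k}-\xi\,\overline{T_k}.
\end{equation}

\subsubsection{The strong convergence of density}

Here integrals and norms are over $(0,T)\times\T$ unless another set is indicated. The bound in $L^\gamma$ gives
\begin{equation}\label{tails}
\|\rho_n-T_k(\rho_n)\|_{L^1}+\|\rho-T_k(\rho)\|_{L^1}+\|\rho-\overline{T_k}\|_{L^1}\leq Ck^{1-\gamma}.
\end{equation}

\textit{Step 1: The oscillations are bounded.} Let $\omega_k$ be the weak* limit of $|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}$. For $y,y'\geq0$,
\[
|T_k(y)-T_k(y')|^{\gamma+1}\leq\big(y^\gamma-(y')^\gamma\big)\big(T_k(y)-T_k(y')\big).
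\]
Convexity gives $\overline p\geq\rho^\gamma$, and concavity gives $\overline{T_k}\leq T_k(\rho)$. By \eqref{flux}, a.e.\ in $Q_T^w$,
\begin{equation}\label{omega}
\omega_k\leq\overline{pT_k}-\overline p\,\overline{T_k}+(\overline p-\rho^\gamma)\big(\overline{T_k}-T_k(\rho)\big)\leq(2\mu+\lambda)\Lambda_k .
\end{equation}
Outside $Q_T^w$, both $\omega_k$ and $\Lambda_k$ vanish. On the other hand, since $\gamma+1>2$,
\[
\int\Lambda_k=\lim_n\int\big(T_k(\rho_n)-T_k(\rho)\big)(\xi_n-\xi)\leq C\Big(\int\omega_k\Big)^{1/(\gamma+1)}.
\]
Thus $\int\omega_k\leq C$. By weak lower semicontinuity we obtain, uniformly in $k$,
\begin{equation}\label{osc}
\|\overline{T_k}-T_k(\rho)\|_{L^{\gamma+1}}+\limsup_n\|T_k(\rho_n)-\overline{T_k}\|_{L^{\gamma+1}}\leq C .
\end{equation}

\textit{Step 2: The limit is renormalized.} Let $b\in C^1([0,\infty))$ with $b(0)=0$ and $b'=0$ on $[R,\infty)$. We claim that
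\begin{equation}\label{renorm}
\partial_tb(\rho)+\dv(b(\rho)\bu)+\big(\rho b'(\rho)-b(\rho)\big)\xi=0\quad\text{in }(0,T)\times\T,
\end{equation}
with initial value $b(\rho_0)$. Since $\overline{T_k}=0$ outside $Q_T^w$, we may replace $\bu$ by $\widetilde\bu$ in \eqref{limcont}. By \eqref{ext} and Lemma \ref{lem:DL}, the function $\overline{T_k}$ satisfies \eqref{renorm} with right-hand side $b'(\overline{T_k})f^k$ and initial value $b(T_k(\rho_0))$. In view of \eqref{tails}, it suffices to show that $f^k\to0$ in $L^1$ on the sets $A_k:=\{\overline{T_k}\leq R\}$.

Let $k\geq2R$. The function $T_k(y)-yT_k'(y)$ vanishes for $y\leq k$ and is at most $2k$. On $A_k\cap\{\rho_n>k\}$ we have $T_k(\rho_n)-\overline{T_k}\geq k/2$. So \eqref{osc} and Chebyshev's inequality give
\[
\int_{A_k}|f^k|\leq\limsup_n\,2k\,\|\xi_n\|_{L^2}\,\big|A_k\cap\{\rho_n>k\}\big|^{1/2}\leq Ck^{1-\frac{\gamma+1}2}\to0 .
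\]

\textit{Step 3: The oscillations vanish.} Let $L_k(y):=y\int_1^yT_k(y')(y')^{-2}dy'$. This function is continuous and convex on $[0,\infty)$, affine for $y\geq3k$, and satisfies $yL_k'-L_k=T_k$. By \eqref{limcont}, equation \eqref{renorm} also holds for linear $b$. Hence it holds for $b_h(y):=L_k(y+h)-L_k(h)$ with $h>0$. As $h\to0$, we have $b_h\to L_k$ and $yb_h'-b_h\to T_k$ uniformly. The test function $T-t$ then gives
\[
\int\big(L_k(\rho)+(T-t)T_k(\rho)\xi\big)=T\int_\T L_k(\rho_0).
\]
By Lemma \ref{lem:DL} and \eqref{leak}, the same identity holds for $(\rho_n,\xi_n,\rho_{0,n})$ up to an error $O(1/n)$. Let $n\to\infty$ there. The convexity of $L_k$ yields $\int(T-t)\overline{\xi T_k}\leq\int(T-t)T_k(\rho)\xi$. Together with \eqref{omega}, this gives
\[
\int(T-t)\,\omega_k\leq(2\mu+\lambda)\int(T-t)\big(T_k(\rho)-\overline{T_k}\big)\xi .
\]
By \eqref{tails}, \eqref{osc} and interpolation, $T_k(\rho)-\overline{T_k}\to0$ in $L^2$. So the right-hand side tends to zero as $k\to\infty$. Using \eqref{tails} once more, we find $\int(T-t)|\rho_n-\rho|\to0$. Vitali's theorem now gives
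\begin{equation}\label{pconv}
\rho_n^\gamma\to\rho^\gamma\quad\text{in $L^1$ on every compact subset of }Q_T^w .
\end{equation}

\subsection{The coupled momentum equation}

We show that
\begin{equation}\label{mom0}
\cM(\bq,\psi)+\int_{\Omega^{w_0}}\bm_0\cdot\bq(0)+\int_\Gamma v_0\psi(0)=0
\end{equation}
for every admissible pair that vanishes at $t=T$. For a fixed pair allowed in \eqref{nmom} for all large $n$, every term except the pressure term converges, by Section 5.1, \eqref{uconv} and Lemma \ref{lem:conv}.

\medskip
\textit{Step 1: Interior test functions.} Let $\psi=0$ and let $\bq\in C^1$ have compact support in $Q_T^w$. This pair is allowed in \eqref{nmom} for large $n$, and the pressure term converges by \eqref{pconv}.

\medskip
\textit{Step 2: Test functions that move the plate.} Let $\psi\in C^1([0,T];V_j)$ and $\bq=\zeta\psi\be$. Then $\bq=\eta\psi\be$ on $O^{w_n}$, so the pair is allowed in \eqref{nmom} for large $n$. Within $Q_T^{w_n}$, the divergence $\dv\bq=\zeta'\psi$ is supported in
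\[
\operatorname{supp}\psi\times[-1+c/2,\,-1+c].
\]
This is a compact subset of $Q_T^w$, so \eqref{pconv} again gives \eqref{mom0}.

A function $\psi\in C_c^\infty(\Gamma_T)$ is the limit in $C^1([0,T];H_0^2)$ of its $H_0^2$-orthogonal projections onto $V_j$. The space $H_0^2(\Gamma)$ embeds into $W^{1,p}(\Gamma)$ for all finite $p$, and $\rho\bu\otimes\bu$ is integrable to a power greater than $1$. Hence \eqref{mom0} holds for $(\zeta\psi\be,\psi)$ with such $\psi$ as well.

\medskip
\textit{Step 3: Truncation.} Let $(\bq,\psi)$ be admissible and put $\mathbf g:=\bq-\zeta\psi\be$. By Step 2 and linearity, it remains to treat the pair $(\mathbf g,0)$. The field $\mathbf g$ is continuous on $\overline{Q_T^w}$ and vanishes on $\partial\Omega^w(t)$ for every $t$. Therefore
\[
\mathbf g_h:=\beta(|\mathbf g|/h)\,\mathbf g
\]
is of class $C^1$ and has compact support in $Q_T^w$, and Step 1 applies to it. We have $|\mathbf g_h-\mathbf g|\leq h$ and $|\nabla_{t,x}\mathbf g_h|\leq C|\nabla_{t,x}\mathbf g|$. Near a point where $\mathbf g\neq0$, we have $\mathbf g_h=\mathbf g$ for small $h$. On the set $\{\mathbf g=0\}$, the derivatives of $\mathbf g$ vanish a.e. Thus $\nabla_{t,x}\mathbf g_h\to\nabla_{t,x}\mathbf g$ boundedly a.e.\ as $h\to0$. The functions $\rho\bu$, $\rho\bu\otimes\bu$, $\rho^\gamma$ and $\St(\nabla\bu)$ are integrable on $Q_T^w$, so dominated convergence proves \eqref{mom0}.

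\subsection{Continuity in time and the energy inequality}

We have proved \eqref{heat}--\eqref{mom} for test functions vanishing at $t=T$, with the prescribed data in the terms at $t=0$. Multiply an arbitrary test function by smooth functions of $t$ that vanish at $T$. This shows that each quantity in square brackets in \eqref{heat}--\eqref{mom} agrees a.e.\ with an absolutely continuous function of $t$. That function has the prescribed initial value, and its increment over $[0,T]$ is the left-hand side of the equation. In particular, $\rho$ and $\theta$ have weakly continuous representatives.

Let $t_0\in[0,T]$ and let $\bq\in C_c^\infty(\T\setminus\partial\Omega^w(t_0))$. Then $\int\rho\bu\cdot\bq$ has a continuous representative near $t_0$. Such fields are dense in $L^{r'}$ and $\rho\bu\in L^\infty(0,T;L^r)$, so $\rho\bu$ has a weakly continuous representative. The pairs $(\zeta\psi\be,\psi)$ then give the same for $\partial_tw$. For these representatives the quantities in square brackets are continuous. Hence \eqref{ic} and \eqref{heat}--\eqref{mom} hold as stated.

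Finally, integrate \eqref{nen} against a nonnegative continuous function of $t$ and let $n\to\infty$. Lemma \ref{lem:conv}, \eqref{Pi}, \eqref{uconv} and weak lower semicontinuity give \eqref{energy} for a.e.\ $t$. The functions $\cD(t)$ and $\Pi(w(t))$ are continuous, the latter by the argument for \eqref{Pi}. The function $E(t)$ is lower semicontinuous, by weak continuity and the formula
\[
\int_\T\frac{|\rho\bu|^2}{2\rho}=\sup_{\bq\in C(\T)}\int_\T\Big(\rho\bu\cdot\bq-\frac12\rho|\bq|^2\Big).
\]
So \eqref{energy} holds for every $t$, and (A2) gives \eqref{energy2}. The last assertion of Theorem \ref{main} is the definition of $T^*$. The proof is complete. \qed

\subsection{Conclusions and discussions}

The proof does not exclude concentration of the approximate pressures on the plate or on the rigid wall. It shows that any such concentration leaves no trace in the limit equation. For this reason the exponent $12/7$ never appears, and we reach the range $\gamma>3/2$ asked for in \cite[Section 6.3]{TW}. This statement concerns the weak formulation on the physical domain. We make no claim about its reformulation on a reference domain, or about the quasilinear plate of \cite[Appendix A]{TW}; neither is part of the main theorem there. The hypothesis $\gamma>3/2$ is needed for \eqref{exp}. Hong, Peng and Zhu \cite{HPZ} have recently reported existence for $\gamma>4/3$ on the torus, and we have not examined whether their method can be combined with the present scheme.

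\end{document}
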